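\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of GWP for DNLS on the torus]
{A short proof of global well-posedness for the periodic derivative nonlinear Schr\"odinger equation in $H^{\frac12}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mosincat's theorem that the derivative nonlinear Schr\"odinger equation on the torus is globally well-posed in $H^{1/2}$ below the mass $4\pi$. A Riccati equation provides an exactly conserved energy and momentum at each frequency scale, and Wirtinger's inequality shows that they are coercive. The proof also bounds the $H^{1/2}$-norm of the solution uniformly in time.
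\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the derivative nonlinear Schr\"odinger equation (DNLS) on $\T:=\R/2\pi\Z$:
\begin{equation}
\label{DNLS}
\begin{cases}
i\partial_t u+\partial_x^2u=i\partial_x(|u|^2u), & (t,x)\in\R\times\T,\\
u(0)=u_0\in H^s(\T).
\end{cases}
\end{equation}
The equation models Alfv\'en waves in a plasma, and it has a Lax pair, found by Kaup and Newell \cite{KN}. Smooth solutions conserve the \emph{mass}, the \emph{momentum}, and the \emph{energy}:
\begin{align*}
M[u]&:=\int_\T|u|^2\,dx,\\
P[u]&:=\int_\T\Im(u\overline{u}_x)+\frac12|u|^4\,dx,\\
E[u]&:=\int_\T|u_x|^2+\frac32|u|^2\Im(u\overline{u}_x)+\frac12|u|^6\,dx.
\end{align*}
Herr \cite{Herr} proved local well-posedness in $H^s(\T)$ for $s\geq\frac12$. For $s=\frac12$, the energy need not be finite and the quadratic part of the momentum has no sign, so these laws do not extend the local solutions. Our purpose is to give a simple proof of the following result.

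\begin{theorem}
\label{thm:main}
Let $u_0\in H^{\frac12}(\T)$ satisfy $M[u_0]<4\pi$. Then \eqref{DNLS} has a unique global solution $u\in C(\R;H^{\frac12}(\T))$. For every $T>0$, the map $u_0\mapsto u\in C([-T,T];H^{\frac12}(\T))$ is continuous, and it is Lipschitz on bounded sets of such data with prescribed mass. Moreover, if $u_0\in H^s(\T)$ for some $\frac12\leq s\leq1$, then
\begin{equation}
\label{uniform}
\sup_{t\in\R}\|u(t)\|_{H^s}\leq\frac{C_s}{(4\pi-M[u_0])^2}\,\|u_0\|_{H^s}.
\end{equation}
\end{theorem}

Uniqueness is meant in the class of Herr's local theory, which is recalled in Section~\ref{sec:local}. The well-posedness assertion is the main theorem of Mosincat \cite{Mos}. The a priori bound obtained there grows like $(1+|t|)^{2-2s+\varepsilon}$ for $\frac12\leq s<1$, whereas \eqref{uniform} is uniform in time.

Let us review the earlier work, beginning with the real line. Hayashi and Ozawa \cite{HO} constructed global $H^1$-solutions of mass less than $2\pi$. Wu \cite{Wu} raised the threshold to $4\pi$ by using the momentum together with the energy. Takaoka \cite{Tak} developed the local theory in $H^{1/2}(\R)$. The $I$-method of Colliander, Keel, Staffilani, Takaoka, and Tao \cite{CKSTT} gave global solutions for $s>\frac12$ and mass less than $2\pi$. The endpoint $s=\frac12$ was reached by Miao, Wu, and Xu \cite{MWX}, and below $4\pi$ by Guo and Wu \cite{GW}. The mass restriction was later removed by means of integrability, in $H^{1/2}(\R)$ by Bahouri and Perelman \cite{BP1} and in $L^2(\R)$ by Harrop-Griffiths, Killip, Ntekoume, and Vi\c{s}an \cite{HKNV}.

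On the torus, Win \cite{Win} treated $s>\frac12$ and small mass, and Mosincat and Oh \cite{MO} treated $s=1$ and mass less than $4\pi$. The proof in \cite{Mos} uses a third generation modified energy, a resonant decomposition, and multilinear estimates of order up to ten on dilated tori. A different line of work uses the perturbation determinant of the Lax operator, following Killip, Vi\c{s}an, and Zhang \cite{KVZ}. In this way, Klaus and Schippa \cite{KS} obtained low regularity a priori bounds for small mass. Killip, Ntekoume, and Vi\c{s}an \cite{KNV} proved that $L^2$-equicontinuity is preserved below the mass $4\pi$, and they deduced a priori bounds and global well-posedness in $H^s$ for $\frac16\leq s<\frac12$. The passage from equicontinuity to $H^s$-bounds with $s\geq\frac12$ was carried out on the line by Bahouri, Leslie, and Perelman \cite{BLP}. Recently, Bahouri and Perelman \cite{BP2} proved global well-posedness in $H^1(\T)$ for arbitrary mass, by combining profile decompositions with spectral analysis.

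Our argument is closest to \cite{KNV}, but it needs no determinants, series expansions, or frequency decompositions, and it has no separate equicontinuity step. For $\kappa\geq1$, we consider a periodic solution $g$ of the Riccati equation
\begin{equation}
\label{Riccati}
g_x=\kappa(u-g)+\frac i2\,\overline{u}g^2 .
\end{equation}
To first order, $g$ equals $Iu$, where $I:=\kappa(\kappa+\partial_x)^{-1}$ damps the frequencies above $\kappa$. Thus $g$ is a nonlinear substitute for the smoothed solution of the $I$-method. The proof rests on three facts:
\begin{enumerate}
\item[(i)] the complex number $\int\overline{u}g\,dx$ is exactly conserved;
\item[(ii)] together with the mass, its real and imaginary parts determine an energy and a momentum for $g$, each given by a closed formula;
\item[(iii)] below the mass $4\pi$, these two quantities control $\|Iu\|_{H^1}$, by Wirtinger's inequality in the variable $\int^x|g|^2$.
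\end{enumerate}
Integrating the resulting bound in $\kappa$ gives \eqref{uniform}. Apart from textbook facts, the only result that we quote is Herr's local theorem.

\begin{remark}
Fact (i) is classical. Equation \eqref{Riccati} is the Kaup--Newell spectral problem written for the ratio of the two components of a solution, and $\int\overline{u}g\,dx$ is an affine function of the Floquet exponent. Generating conservation laws in this way goes back to the Gardner transform for KdV \cite{MGK}; see \cite{TX} for related microscopic conservation laws of DNLS. Buckmaster and Koch \cite{BK} used a Riccati (Miura) variable to prove low regularity bounds for KdV. The recovery of Sobolev norms by integrating over the spectral parameter comes from \cite{KT,KVZ}. The joint use of energy and momentum is Wu's idea \cite{Wu}, and Benguria and Loss \cite{BL} used the mass variable to prove the sharp $L^6$ Gagliardo--Nirenberg inequality. The contribution of this note is (ii) and (iii), that is, Lemmas~\ref{lem:identities} and~\ref{lem:coercive}.
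\end{remark}

The note is organized as follows. In Section~\ref{sec:prelim}, we collect some elementary inequalities and reduce Theorem~\ref{thm:main} to an a priori estimate, Proposition~\ref{prop:main}. In Section~\ref{sec:Riccati}, we solve \eqref{Riccati} and verify (i). Section~\ref{sec:coercive} contains (ii) and (iii), and Section~\ref{sec:proof} completes the proof of Proposition~\ref{prop:main}.

\section{Notation and basic estimates}
\label{sec:prelim}

We write $\|\cdot\|_p$ for the $L^p(\T)$-norm and $\langle k\rangle:=(1+k^2)^{1/2}$. Integrals without limits are taken over $\T$. The notation $A\sim B$ means that $A/B$ lies between two positive constants. Numerical constants are made explicit for ease of checking, and they are not optimized. We often use that $M[u]<4\pi$ implies $\|u\|_2<3.6<4$.

\subsection{Two elementary inequalities}
The total variation of a periodic function is at least twice the difference between its maximum and its mean. Hence every non-negative $\rho\in W^{1,1}(\T)$ satisfies
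\begin{equation}
\label{sup}
\|\rho\|_\infty\leq\frac1{2\pi}\|\rho\|_1+\frac12\|\rho_x\|_1 .
\end{equation}
We also need Wirtinger's inequality with a weight.

\begin{lemma}
\label{lem:Wirtinger}
Let $\rho,\omega:\T\to\R$ be smooth, with $\omega>0$. Set $m:=\int\omega\,dx$ and $c:=\frac1m\int\rho\,\omega\,dx$. Then
\[
\|(\rho-c)\,\omega^{\frac12}\|_2\leq\frac m{2\pi}\,\|\rho_x\,\omega^{-\frac12}\|_2 .
\]
\end{lemma}

\begin{proof}
The change of variable $y=\int_0^x\omega$ maps $\T$ onto $\R/m\Z$, with $dy=\omega\,dx$ and $\rho_y=\rho_x/\omega$. In this variable, $c$ is the mean of $\rho$, and the claim is the usual inequality $\int(\rho-c)^2\,dy\leq(\frac m{2\pi})^2\int\rho_y^2\,dy$.
\end{proof}

\subsection{The $I$-operator}
For $\kappa\geq1$, let $I=I_\kappa$ be the Fourier multiplier with symbol $\kappa/(\kappa+ik)$, $k\in\Z$, and define
\[
N_\kappa[f]:=\|f\|_2+\|\partial_xIf\|_2 .
\]
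The form of the symbol shows that
\begin{equation}
\label{Ibasic}
\partial_xIf=\kappa(f-If),\qquad\|If\|_2\leq\|f\|_2,\qquad N_\kappa[f]\leq2\kappa\|f\|_2 .
\end{equation}
Applying \eqref{sup} to $|If|^2$, we get
\begin{equation}
\label{Isup}
\|If\|_\infty^2\leq\|f\|_2\,N_\kappa[f]\leq2\kappa\|f\|_2^2 .
\end{equation}
By Plancherel's identity, $N_\kappa[f]^2\sim\sum_k\min(\kappa,\langle k\rangle)^2|\widehat f(k)|^2$. For $0<s<1$ and $L\geq1$, we have
\[
\int_1^\infty\min(\kappa,L)^2\kappa^{2s-3}\,d\kappa=\frac{L^{2s}-1}{2s}+\frac{L^{2s}}{2-2s}\sim_sL^{2s}.
\]
Therefore
\begin{equation}
\label{Hs}
\|f\|_{H^s}^2\sim_s\int_1^\infty N_\kappa[f]^2\kappa^{2s-3}\,d\kappa\quad(0<s<1),
\qquad
\|f\|_{H^1}\sim\sup_{\kappa\geq1}N_\kappa[f].
\end{equation}

\subsection{The local theory and reduction to an a priori estimate}
\label{sec:local}

\begin{theorem}[{Herr \cite[Theorem~1.1]{Herr}}]
\label{thm:Herr}
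Let $s\geq\frac12$ and $r>0$, and set $B_r:=\{u_0\in H^s(\T):\|u_0\|_{H^{1/2}}<r\}$. There exist $T>0$ and a metric space $\mathcal X_s^T\hookrightarrow C([-T,T];H^s(\T))$ such that, for each $u_0\in B_r$, the problem \eqref{DNLS} has a unique solution $u\in\mathcal X_s^T$ that is a limit of smooth solutions in $\mathcal X_s^T$. The map $u_0\mapsto u$ is continuous from $B_r\subset H^s(\T)$ to $C([-T,T];H^s(\T))$, and it is Lipschitz on subsets of $B_r$ with prescribed mass.
\end{theorem}

Since the time step depends on the data only through the $H^{1/2}$-norm, iterating this theorem has the usual consequences. Each $u_0\in H^{1/2}(\T)$ generates a maximal solution, which is global if its $H^{1/2}$-norm stays bounded. Higher regularity persists throughout the lifespan, so smooth data give smooth solutions. Finally, suppose that $u_{0,n}\to u_0$ in $H^s(\T)$ and that $J\ni0$ is a compact subinterval of the lifespan of $u$. Then the corresponding solutions $u_n$ exist on $J$ for large $n$, and they converge to $u$ in $C(J;H^s(\T))$.

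The rest of this note is devoted to the following estimate.

\begin{proposition}
\label{prop:main}
Let $u$ be a smooth solution of \eqref{DNLS} on $[0,T]\times\T$, and suppose that $\sigma:=1-M[u_0]/(4\pi)>0$. Then
\begin{equation}
\label{apriori}
N_\kappa[u(t)]\leq10^6\sigma^{-2}N_\kappa[u_0]\qquad\text{for all }\kappa\geq1\text{ and }t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:main}]
By \eqref{apriori} and \eqref{Hs}, a smooth solution of mass less than $4\pi$ obeys the bound in \eqref{uniform} at all positive times of its lifespan. The symmetry $u(t,x)\mapsto\overline{u(-t,-x)}$ covers negative times.

Now let $u_0\in H^s(\T)$, with $\frac12\leq s\leq1$ and $M[u_0]<4\pi$. The Fourier partial sums of $u_0$ are smooth and converge to $u_0$ in $H^s$. Their masses and $H^s$-norms are at most those of $u_0$. Passing to the limit on compact time intervals, we obtain the bound in \eqref{uniform}, as well as conservation of mass, on the whole lifespan of $u$. The case $s=\frac12$ shows that $u$ is global. Uniqueness and the assertions on the solution map follow from finitely many applications of Theorem~\ref{thm:Herr}, with $r$ provided by \eqref{uniform}.
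\end{proof}

\section{The Riccati equation and its conservation law}
\label{sec:Riccati}

From now on, $\kappa\geq1$ is fixed. Given smooth functions $u,g:\T\to\C$ that satisfy \eqref{Riccati}, we set
\[
h:=\kappa(u-g),\qquad Q:=\|u\|_2+\|h\|_2 .
\]
The quantity $Q$ is a nonlinear version of $N_\kappa[u]$. Indeed, \eqref{Riccati} is equivalent to
\begin{equation}
\label{fixed}
g=Iu+\frac i{2\kappa}I(\overline{u}g^2),
\end{equation}
so that $h=\partial_xIu-\frac i2I(\overline{u}g^2)$ by \eqref{Ibasic}. When $M[u]<4\pi$, it follows that
\begin{equation}
\label{compare}
\bigl|Q-N_\kappa[u]\bigr|\leq\frac12\|u\|_2\|g\|_\infty^2\leq2\|g\|_\infty^2 .
\end{equation}

We first solve the Riccati equation at a single time.

\begin{lemma}
\label{lem:exist}
Let $u\in C^\infty(\T)$ satisfy $M[u]<4\pi$ and $N:=N_\kappa[u]\leq10^{-4}\kappa$. Then \eqref{Riccati} has a solution $g\in C^\infty(\T)$ for which $Q\leq33N$.
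\end{lemma}

\begin{proof}
Let $\Phi(g)$ denote the right-hand side of \eqref{fixed}, and consider the closed ball of radius $R:=4\sqrt N$ in $C(\T)$. By \eqref{Isup}, we have $\|\Phi(0)\|_\infty\leq R/2$. For $g_1,g_2$ in the ball, \eqref{Isup} also gives
\[
\|\Phi(g_1)-\Phi(g_2)\|_\infty
\leq\frac{\|u\|_2}{\sqrt{2\kappa}}\,\|g_1^2-g_2^2\|_\infty
\leq\frac{6R}{\sqrt\kappa}\,\|g_1-g_2\|_\infty
\leq\frac12\|g_1-g_2\|_\infty .
\]
Thus $\Phi$ is a contraction of the ball into itself. Its fixed point $g$ is smooth because $I$ gains one derivative, and \eqref{compare} yields $Q\leq N+2R^2=33N$.
\end{proof}

Next, we transport $g$ along the flow by means of the second half of the Lax pair.

\begin{lemma}
\label{lem:conserve}
Let $u$ be a smooth solution of \eqref{DNLS} on $[0,T]\times\T$, and let $g_0\in C^\infty(\T)$ solve \eqref{Riccati} with $u=u_0$. Then there exist an interval $J$ and a smooth function $g:J\times\T\to\C$, with $g(0)=g_0$, such that:
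\begin{enumerate}
\item[\textup{(i)}] either $J=[0,T]$, or $J=[0,T_*)$ with $0<T_*\leq T$ and $\|g(t)\|_\infty\to\infty$ as $t\uparrow T_*$;
\item[\textup{(ii)}] the equation \eqref{Riccati} holds at every time $t\in J$;
\item[\textup{(iii)}] the integral $\int\overline{u}h\,dx$ is constant on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
w:=|u|^2-i\kappa,\qquad F:=iu_x+wu,\qquad G:=-i\overline{u}_x+w\overline{u}.
\]
From \eqref{DNLS}, its complex conjugate, and these definitions, we have
\begin{equation}
\label{FG}
u_t-F_x=i\kappa u_x,\qquad\overline{u}_t-G_x=i\kappa\overline{u}_x,\qquad\overline{u}F-uG=iw_x .
\end{equation}
Consider the following polynomials in $z\in\C$, whose coefficients depend on $(t,x)$:
\[
X:=\kappa u-\kappa z+\frac i2\overline{u}z^2,\qquad Y:=\kappa F-\kappa wz+\frac i2Gz^2 .
\]
Then \eqref{Riccati} reads $g_x=X(t,x,g)$. Expanding, we find
\begin{align*}
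X_t-Y_x&=\kappa(u_t-F_x)+\kappa w_xz+\frac i2(\overline{u}_t-G_x)z^2,\\
Y_zX-X_zY&=\kappa^2(F-wu)-i\kappa(\overline{u}F-uG)z-\frac{i\kappa}2(G-w\overline{u})z^2 .
\end{align*}
By \eqref{FG}, both right-hand sides equal $i\kappa^2u_x+\kappa w_xz-\frac\kappa2\overline{u}_xz^2$. Hence
\begin{equation}
\label{flat}
X_t-Y_x=Y_zX-X_zY .
\end{equation}

Let $g$ be the maximal solution of the ordinary differential equation $g_t=Y(t,x,g)$ in $C(\T)$, with $g(0)=g_0$. It satisfies (i), and it is smooth in $(t,x)$ by smooth dependence on parameters. By \eqref{flat}, the function $D:=g_x-X(t,x,g)$ satisfies
\[
D_t=Y_x+Y_zg_x-X_t-X_zY=Y_zD ,
\]
where $X$, $Y$, and their partial derivatives are evaluated at $z=g$. Since $D$ vanishes at $t=0$, it vanishes identically. This proves (ii).

Finally, using $g_t=Y$, $g_x=X$, and \eqref{FG}, we compute
\begin{align*}
(\overline{u}g)_t-(Gg)_x&=(\overline{u}_t-G_x)g+\overline{u}Y-GX\\
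&=i\kappa\overline{u}_xg+\kappa(\overline{u}F-uG)+\kappa(G-w\overline{u})g=i\kappa w_x .
\end{align*}
Thus $\int\overline{u}g\,dx$ is conserved, and so is $\int\overline{u}h\,dx=\kappa\bigl(M[u]-\int\overline{u}g\,dx\bigr)$.
\end{proof}

\section{Coercivity properties}
\label{sec:coercive}

In this section, time plays no role, and $u,g\in C^\infty(\T)$ are related by \eqref{Riccati}. We define the \emph{modified energy} and the \emph{modified momentum} by
\[
\cE:=\kappa\Re\int\overline{u}h\,dx,\qquad\cP:=-\Im\int\overline{u}h\,dx .
\]
We also introduce the real-valued functions
\[
\rho:=|g|^2,\qquad a:=\Re(\overline{g}h),\qquad b:=\Im(\overline{g}h).
\]

\begin{lemma}
\label{lem:identities}
We have
\begin{equation}
\label{rhox}
\rho_x=2a+\kappa^{-1}\rho b
\end{equation}
and
\begin{equation}
\label{EP}
\cE=\|h\|_2^2-\frac12\int\rho b\,dx,\qquad\cP=-\int b\,dx .
\end{equation}
\end{lemma}

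\begin{proof}
Since $u=g+\kappa^{-1}h$, we have $\Im(\overline{u}g)=-\kappa^{-1}b$. Multiplying $g_x=h+\frac i2\overline{u}g^2$ by $2\overline{g}$ and taking real parts gives $\rho_x=2a-\rho\Im(\overline{u}g)$, which is \eqref{rhox}. Integrating \eqref{rhox} over $\T$ gives $\kappa\int a\,dx=-\frac12\int\rho b\,dx$. Now \eqref{EP} follows from $\overline{u}h=a+ib+\kappa^{-1}|h|^2$.
\end{proof}

\begin{remark}
Formally, as $\kappa\to\infty$, one has $g\to u$ and $h\to u_x-\frac i2|u|^2u$, and the expressions in \eqref{EP} become $E[u]$ and $P[u]$. This explains the terminology, but it is not used below.
\end{remark}

The threshold $4\pi$ comes from the next lemma.

\begin{lemma}
\label{lem:coercive}
Suppose that $\sigma:=1-M[u]/(4\pi)>0$ and that $Q\leq\delta\kappa$, where $\delta:=\sigma/20$. Then
\begin{equation}
\label{upper}
\|g\|_\infty^2\leq6Q,\qquad|\cP|\leq4Q,\qquad|\cE|\leq13Q^2,
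\end{equation}
and
\begin{equation}
\label{lower}
\frac\sigma2\,\|h\|_2^2\leq\cE+3Q|\cP| .
\end{equation}
\end{lemma}

\begin{proof}
From $g=u-\kappa^{-1}h$, we get both $\|g\|_2\leq Q$ and $\|g\|_2\leq\|u\|_2+\delta\leq4$. Hence each of $\|\rho\|_1$, $\|a\|_1$, and $\|b\|_1$ is at most $4Q$. By \eqref{sup} and \eqref{rhox},
\[
\|\rho\|_\infty\leq\frac{4Q}{2\pi}+4Q+\frac{2Q}\kappa\|\rho\|_\infty\leq5Q+\frac1{10}\|\rho\|_\infty .
\]
Thus $\|\rho\|_\infty\leq6Q$, and the other two bounds in \eqref{upper} follow from \eqref{EP}.

To prove \eqref{lower}, we apply Lemma~\ref{lem:Wirtinger} with the weight $\omega:=\rho+\delta$, where $\delta$ is added only because $g$ may vanish. The constants $c$ and $m$ of that lemma satisfy $0\leq c\leq6Q$ and
\[
\frac m{4\pi}\leq\frac{(\|u\|_2+\delta)^2+2\pi\delta}{4\pi}\leq1-\sigma+2\delta\leq1 .
\]
Set $A:=\|a\,\omega^{-\frac12}\|_2$ and $B:=\|b\,\omega^{-\frac12}\|_2$. Since $a^2+b^2=\rho|h|^2$, we have $A^2+B^2\leq\|h\|_2^2$. Also, \eqref{rhox} and $\kappa^{-1}\|\rho\|_\infty\leq6\delta$ imply that $\|\rho_x\,\omega^{-\frac12}\|_2\leq2A+6\delta B$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:Wirtinger},
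\begin{align*}
\frac12\int(\rho-c)b\,dx
&\leq\frac m{4\pi}(2A+6\delta B)B
\leq\frac m{4\pi}(1+6\delta)(A^2+B^2)\\
&\leq(1-\sigma+8\delta)\|h\|_2^2
\leq\Bigl(1-\frac\sigma2\Bigr)\|h\|_2^2 .
\end{align*}
Therefore, by \eqref{EP},
\[
\cE=\|h\|_2^2-\frac12\int(\rho-c)b\,dx+\frac c2\,\cP\geq\frac\sigma2\|h\|_2^2-3Q|\cP| .\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:main} via a continuity argument}
\label{sec:proof}

Fix $\kappa\geq1$ and write $N:=N_\kappa[u_0]$. We distinguish two cases.

\medskip
\noindent\textbf{Case 1:} $N>10^{-5}\sigma^2\kappa$. Here conservation of mass suffices. Indeed, by \eqref{Ibasic},
\[
N_\kappa[u(t)]\leq2\kappa\|u_0\|_2\leq8\kappa\leq10^6\sigma^{-2}N .
\]

\medskip
\noindent\textbf{Case 2:} $N\leq10^{-5}\sigma^2\kappa$. Let $g_0$ be given by Lemma~\ref{lem:exist}, and let $g$ be its continuation to $J\times\T$ from Lemma~\ref{lem:conserve}. The function $Q(t)$ is continuous on $J$, while $\cE$ and $\cP$ are constant. With $\delta=\sigma/20$, the initial value $Q_0:=Q(0)\leq33N$ satisfies
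\begin{equation}
\label{room}
Q_0\leq\frac{102}\sigma Q_0\leq3366\cdot10^{-5}\sigma\kappa<\delta\kappa .
\end{equation}
Thus \eqref{upper} applies at time zero and gives $|\cE|\leq13Q_0^2$ and $|\cP|\leq4Q_0$.

Suppose that $Q(t)\leq\delta\kappa$ at some time $t\in J$. Then \eqref{lower} and $\|u(t)\|_2=\|u_0\|_2\leq Q_0$ yield
\begin{align*}
Q(t)^2\leq2\|u(t)\|_2^2+2\|h(t)\|_2^2
&\leq2Q_0^2+\frac4\sigma\bigl(13Q_0^2+12Q_0Q(t)\bigr)\\
&\leq\frac{102}\sigma\,Q_0\max\{Q_0,Q(t)\},
\end{align*}
and consequently
\begin{equation}
\label{boot}
Q(t)\leq\frac{102}\sigma Q_0 .
\end{equation}
By \eqref{room}, the right-hand side is strictly less than $\delta\kappa$. Since $Q$ is continuous and $Q_0<\delta\kappa$, it never reaches the value $\delta\kappa$, and \eqref{boot} holds throughout $J$.

Now \eqref{upper} shows that $\|g(t)\|_\infty^2\leq6Q(t)$ stays bounded on $J$, so $J=[0,T]$ by Lemma~\ref{lem:conserve}\,(i). Finally, \eqref{compare} and \eqref{boot} give
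\[
N_\kappa[u(t)]\leq Q(t)+2\|g(t)\|_\infty^2\leq13Q(t)\leq\frac{13\cdot102\cdot33}\sigma\,N\leq10^6\sigma^{-2}N
\]
for all $t\in[0,T]$. This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{BLP}
{\sc H.~Bahouri, T.~M. Leslie, and G.~Perelman}, {\em $H^s$ bounds for the derivative nonlinear Schr\"odinger equation}, arXiv:2107.12297 (2021).

\bibitem{BP1}
{\sc H.~Bahouri and G.~Perelman}, {\em Global well-posedness for the derivative nonlinear Schr\"odinger equation}, Invent. Math., 229 (2022), pp.~639--688.

\bibitem{BP2}
{\sc H.~Bahouri and G.~Perelman}, {\em Global well-posedness for the derivative nonlinear Schr\"odinger equation on the circle}, arXiv:2609.10005 (2026).

\bibitem{BL}
{\sc R.~D. Benguria and M.~Loss}, {\em Connection between the Lieb--Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane}, Contemp. Math., 362 (2004), pp.~53--61.

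\bibitem{BK}
{\sc T.~Buckmaster and H.~Koch}, {\em The Korteweg--de Vries equation at $H^{-1}$ regularity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 32 (2015), pp.~1071--1098.

\bibitem{CKSTT}
{\sc J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao}, {\em A refined global well-posedness result for Schr\"odinger equations with derivative}, SIAM J. Math. Anal., 34 (2002), pp.~64--86.

\bibitem{GW}
{\sc Z.~Guo and Y.~Wu}, {\em Global well-posedness for the derivative nonlinear Schr\"odinger equation in $H^{\frac12}(\R)$}, Discrete Contin. Dyn. Syst., 37 (2017), pp.~257--264.

\bibitem{HKNV}
{\sc B.~Harrop-Griffiths, R.~Killip, M.~Ntekoume, and M.~Vi\c{s}an}, {\em Global well-posedness for the derivative nonlinear Schr\"odinger equation in $L^2(\R)$}, arXiv:2204.12548 (2022).

\bibitem{HO}
{\sc N.~Hayashi and T.~Ozawa}, {\em On the derivative nonlinear Schr\"odinger equation}, Phys. D, 55 (1992), pp.~14--36.

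\bibitem{Herr}
{\sc S.~Herr}, {\em On the Cauchy problem for the derivative nonlinear Schr\"odinger equation with periodic boundary condition}, Int. Math. Res. Not. (2006), Art. ID 96763; arXiv:math/0512461.

\bibitem{KN}
{\sc D.~J. Kaup and A.~C. Newell}, {\em An exact solution for a derivative nonlinear Schr\"odinger equation}, J. Math. Phys., 19 (1978), pp.~798--801.

\bibitem{KNV}
{\sc R.~Killip, M.~Ntekoume, and M.~Vi\c{s}an}, {\em On the well-posedness problem for the derivative nonlinear Schr\"odinger equation}, Anal. PDE, 16 (2023), pp.~1245--1270.

\bibitem{KVZ}
{\sc R.~Killip, M.~Vi\c{s}an, and X.~Zhang}, {\em Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal., 28 (2018), pp.~1062--1090.

\bibitem{KS}
{\sc F.~Klaus and R.~Schippa}, {\em A priori estimates for the derivative nonlinear Schr\"odinger equation}, Funkcial. Ekvac., 65 (2022), pp.~329--346.

\bibitem{KT}
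{\sc H.~Koch and D.~Tataru}, {\em Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math. J., 167 (2018), pp.~3207--3313.

\bibitem{MWX}
{\sc C.~Miao, Y.~Wu, and G.~Xu}, {\em Global well-posedness for Schr\"odinger equation with derivative in $H^{\frac12}(\R)$}, J. Differential Equations, 251 (2011), pp.~2164--2195.

\bibitem{MGK}
{\sc R.~M. Miura, C.~S. Gardner, and M.~D. Kruskal}, {\em Korteweg--de Vries equation and generalizations. II. Existence of conservation laws and constants of motion}, J. Math. Phys., 9 (1968), pp.~1204--1209.

\bibitem{Mos}
{\sc R.~Mosincat}, {\em Global well-posedness of the derivative nonlinear Schr\"odinger equation with periodic boundary condition in $H^{\frac12}$}, J. Differential Equations, 263 (2017), pp.~4658--4722; arXiv:1608.06838.

\bibitem{MO}
{\sc R.~Mosincat and T.~Oh}, {\em A remark on global well-posedness of the derivative nonlinear Schr\"odinger equation on the circle}, C. R. Math. Acad. Sci. Paris, 353 (2015), pp.~837--841.

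\bibitem{Tak}
{\sc H.~Takaoka}, {\em Well-posedness for the one-dimensional nonlinear Schr\"odinger equation with the derivative nonlinearity}, Adv. Differential Equations, 4 (1999), pp.~561--580.

\bibitem{TX}
{\sc X.~Tang and G.~Xu}, {\em Microscopic conservation laws for the derivative nonlinear Schr\"odinger equation}, arXiv:2012.04805 (2020).

\bibitem{Win}
{\sc Y.~Y.~S. Win}, {\em Global well-posedness of the derivative nonlinear Schr\"odinger equations on $\T$}, Funkcial. Ekvac., 53 (2010), pp.~51--88.

\bibitem{Wu}
{\sc Y.~Wu}, {\em Global well-posedness on the derivative nonlinear Schr\"odinger equation}, Anal. PDE, 8 (2015), pp.~1101--1112.

\end{thebibliography}

\end{document}
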